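\documentclass[11pt,a4paper]{article}
\usepackage{latexsym,amssymb,amsmath}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cB}{{\mathcal B}}

\begin{document}
\title{Singularities at the threshold of solvability\\
for a supercritical fractional semilinear heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $\partial_tu+(-\Delta)^{\theta/2}u=u^p$, $0<\theta<2$, for $p$ above the Sobolev exponent.
For radially nonincreasing, sufficiently decaying data we prove that the solution at the threshold of global solvability
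blows up in finite time, develops exactly the critical singularity $|x|^{-\theta/(p-1)}$,
continues as a global solution, and decays.
Above the Joseph--Lundgren exponent we construct type~II blow-up solutions,
determine their rates, and decide which of them can be continued.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We are concerned with nonnegative solutions to the problem
\begin{equation}
\tag{P}\label{P}
\left\{
\begin{array}{ll}
\partial_t u+(-\Delta)^{\frac{\theta}{2}}u=u^p, & x\in\R^n,\ t>0,\vspace{3pt}\\
u(x,0)=\varphi(x)\ge0, & x\in\R^n.
\end{array}
\right.
\end{equation}
Unless otherwise stated, we assume that
\begin{equation}\label{standing}
0<\theta<\min\{2,n\},\qquad p>p_S:=\frac{n+\theta}{n-\theta},
\qquad\mbox{so that}\qquad a:=\frac{\theta}{p-1}<\frac{n-\theta}{2}.
\end{equation}
Our subject is the behavior of those solutions which lie on the borderline between existence and nonexistence.
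The following results form the background; see \cite{QS} for a general account.
\begin{itemize}
\item[(1)] Solvability $(0<\theta\le2$, $p>1+\theta/n)$
\begin{itemize}
\item[(a)] (Necessity)
If problem~\eqref{P} has a solution in $\R^n\times(0,T)$, then
\begin{equation}\label{nec}
\sup_{x\in\R^n}\int_{B(x,\sigma)}\varphi(y)\,dy\le C(n,\theta,p)\,\sigma^{n-a},\qquad 0<\sigma<T^{1/\theta}.
\end{equation}
See \cite{BP} for $\theta=2$ and \cite{HI} for $0<\theta\le2$.
\item[(b)] (Sufficiency)
If $\varphi\le\epsilon|x|^{-a}$ with $\epsilon>0$ small, then problem~\eqref{P} has a global solution. See \cite{HI}.
\end{itemize}
Thus $|x|^{-a}$ is the critical singularity for solvability.
For $p=1+\theta/n$ it carries a logarithmic correction, and Ioku, Ishige, and Kawakami~\cite{IIK}
found Banach spaces adapted to that case.
Optimal spaces for $\theta=2$ are studied in \cite{DP}.
\item[(2)] Borderline solutions and blow-up for $\theta=2$ and $p>p_S$
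\begin{itemize}
\item[(a)] (Threshold solutions)
Ni, Sacks, and Tavantzis~\cite{NST} found global unbounded weak solutions at the threshold of global solvability.
These solutions blow up in finite time and later become regular again.
See \cite{GV,Mi1,MM3} for radial solutions and \cite{CDZ,So} for the general case.
\item[(b)] (Type II blow-up)
If $n\ge11$ and $p$ exceeds the Joseph--Lundgren exponent, there are solutions which blow up faster than the self-similar rate.
This is the theorem of Herrero and Vel\'azquez~\cite{HV}; see also \cite{Co,Mi2}.
Their continuation is studied in \cite{Mi3}, and final profiles of radial solutions in \cite{MM2}.
\end{itemize}
\item[(3)] The case $0<\theta<2$\\
Bubbling solutions for $p=p_S$ are constructed in \cite{CWZ,MSWZZ},
solutions below the singular steady state are studied in \cite{BiP},
and partial results of Giga--Kohn type for $\theta=1$ are given in \cite{DSWW}.
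For the different operator $(\partial_t-\Delta)^s$, see \cite{GOX,SWWY}.
\end{itemize}
The results in (1) do not tell what happens to a solution at the threshold.
Nor do they tell whether the equation can create the critical singularity from bounded data,
or whether the problem is still solvable after that moment.
For $\theta=2$ these questions are answered in (2).
The proofs of (2)-(a) rest on the monotonicity formula of Giga and Kohn~\cite{GK} or on intersection comparison,
and those of (2)-(b) on the explicit spectrum of a self-adjoint operator in similarity variables.
These tools are not available for $\theta<2$.
To our knowledge, in the range \eqref{standing} neither a blow-up solution that can be continued
nor a type~II blow-up solution has been known.

In this paper we answer the three questions for radially nonincreasing solutions in the whole range \eqref{standing},
and we prove the nonlocal counterpart of the Herrero--Vel\'azquez theorem.
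\vspace{5pt}

Let $G$ be the fundamental solution to $\partial_tv+(-\Delta)^{\theta/2}v=0$, and set $S(t)f:=G(\cdot,t)*f$.
\begin{definition}\label{Def}
Let $0<T\le\infty$. A nonnegative measurable function $u$ is called a solution to problem~\eqref{P} in $\R^n\times(0,T)$ if
\begin{equation}\label{inteq}
u(t)=S(t)\varphi+\int_0^tS(t-s)u(s)^p\,ds<\infty
\end{equation}
almost everywhere in $\R^n\times(0,T)$. If $T=\infty$, it is called global.
\end{definition}
The Picard iterates for \eqref{inteq}, started from zero, increase to a function $u:\R^n\times(0,\infty)\to[0,\infty]$.
We call it the \emph{minimal solution}.
Problem~\eqref{P} has a solution in $\R^n\times(0,T)$ if and only if the minimal solution is finite almost everywhere there.
For bounded $\varphi$, the \emph{blow-up time} $T(\varphi)\in(0,\infty]$ is the supremum of all $T$
such that $u$ is bounded in $\R^n\times(0,T)$.
The blow-up is of \emph{type~II} if $(T(\varphi)-t)^{1/(p-1)}\|u(t)\|_{L^\infty}$ is unbounded as $t\uparrow T(\varphi)$.

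Our first theorem describes the threshold of global solvability.
\begin{theorem}\label{T1}
Assume \eqref{standing}. Let $\varphi\not\equiv0$ be nonnegative, Lipschitz continuous, and radially nonincreasing, with
\begin{equation}\label{decay}
|x|^a\bigl(\varphi(x)+|x||\nabla\varphi(x)|\bigr)\to0\quad\mbox{as}\quad|x|\to\infty.
\end{equation}
Let $u_\mu$ be the minimal solution with the initial function $\mu\varphi$.
Then there exists $\mu^*\in(0,\infty)$ with the following properties.
\begin{itemize}
\item[{\rm (a)}] If $0<\mu<\mu^*$, then $u_\mu$ is bounded in $\R^n\times(0,\infty)$, and
\begin{equation}\label{fast}
\lim_{t\to\infty}t^{\frac1{p-1}}\|u_\mu(t)\|_{L^\infty}=0.
\end{equation}
\item[{\rm (b)}] If $\mu=\mu^*$, then $T(\mu\varphi)<\infty$. Nevertheless, $u_\mu$ is a global solution.
It satisfies $u_\mu(x,t)\le M|x|^{-a}$ for all $t>0$, where $M=M(n,\theta,p)$.
It is bounded for large $t$ and satisfies \eqref{fast}.
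\item[{\rm (c)}] If $\mu>\mu^*$, then there is no global solution with the initial function $\mu\varphi$.
\end{itemize}
\end{theorem}
The theorem is false for $p=p_S$, since the steady state $c(1+|x|^2)^{-(n-\theta)/2}$ satisfies \eqref{decay}.
The decay rate in \eqref{decay} cannot be improved either:
if $\varphi\ge c|x|^{-a}$ near infinity, then \eqref{fast} already fails for $S(t)\varphi$.

The second theorem shows that a blow-up always leaves at least the critical singularity behind.
\begin{theorem}\label{T2}
Assume \eqref{standing}. There exists $c=c(n,\theta,p)>0$ with the following property.
If $\varphi\ge0$ is bounded and radially nonincreasing and $T:=T(\varphi)<\infty$, then the minimal solution satisfies
$$
u(x,T)\ge c|x|^{-a}\quad\mbox{for}\quad 0<|x|^\theta\le T/2 .
$$
In particular, the critical norm $\|u(t)\|_{L^{n/a}}$ tends to infinity as $t\uparrow T$.
\end{theorem}
Hence the threshold solution in Theorem~\ref{T1} stays bounded in the weak space $L^{n/a,\infty}$,
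and its profile at the blow-up time is comparable to $|x|^{-a}$ near the origin.

To state the third theorem, recall that
\begin{equation}\label{Lambda}
(-\Delta)^{\frac\theta2}|x|^{-s}=\Lambda(s)|x|^{-s-\theta},\qquad
\Lambda(s):=2^\theta\frac{\Gamma(\frac{n-s}2)\Gamma(\frac{s+\theta}2)}{\Gamma(\frac{n-s-\theta}2)\Gamma(\frac s2)},
\qquad -\theta<s<n-\theta .
\end{equation}
The function $\Lambda$ vanishes at $0$, is positive in $(0,n-\theta)$, and is strictly increasing in $(-\theta,(n-\theta)/2]$.
In particular,
$$
U(x):=\Lambda(a)^{\frac1{p-1}}|x|^{-a}
$$
is a singular steady state. The Joseph--Lundgren condition reads
\begin{equation}\label{JL}
p\Lambda(a)<\Lambda\Bigl(\frac{n-\theta}2\Bigr).
\end{equation}
Under \eqref{JL}, let $\gamma\in(a,(n-\theta)/2)$ be the root of $\Lambda(\gamma)=p\Lambda(a)$.
\begin{theorem}\label{T3}
Assume \eqref{standing} and \eqref{JL}. Let $\ell$ be an integer such that
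\begin{equation}\label{ell}
\gamma-a<\theta\ell<\gamma+\theta .
\end{equation}
Then there exists a nonnegative, Lipschitz continuous, radially nonincreasing function $\varphi$ with compact support
such that $T:=T(\varphi)<\infty$ and the minimal solution $u$ has the following properties.
\begin{itemize}
\item[{\rm (a)}] The blow-up is of type~II. More precisely, there exists $C>0$ such that
$$
C^{-1}(T-t)^{-\frac{a\ell}{\gamma-a}}\le\|u(t)\|_{L^\infty}\le C(T-t)^{-\frac{a\ell}{\gamma-a}},\qquad 0<t<T.
$$
\item[{\rm (b)}] There exists $c>0$ such that
$u(x,T)=U(x)-(-1)^\ell(c+o(1))|x|^{\theta\ell-\gamma}$ as $x\to0$.
\item[{\rm (c)}] If $\ell$ is even, then $u$ is global, and it is the threshold solution of Theorem~{\rm\ref{T1}}, that is, $\mu^*=1$.
If $\ell$ is odd, then problem~\eqref{P} has no solution in $\R^n\times(0,T')$ for any $T'>T$.
\end{itemize}
\end{theorem}
The interval in \eqref{ell} has length $\theta+a$.
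Therefore an admissible $\ell$ always exists, and both parities occur if $p<2$.
For fixed $\theta$ and $p$, condition \eqref{JL} holds for all large $n$.
As $p\to\infty$, its left-hand side tends to $2^\theta\Gamma(\frac n2)\Gamma(1+\frac\theta2)/\Gamma(\frac{n-\theta}2)$
(the resulting inequality is discussed in \cite{RO}).
For $n=9$ and $\theta=1$ this limit is $35\pi/32$, and the right-hand side is $36\pi/32$.
The inequality also holds for $n=8$ and small $\theta$.
So radial type~II blow-up with $p>p_S$ occurs in dimensions $8$ and $9$,
whereas for $\theta=2$ it requires $n\ge11$ (see \cite{MM1}).

We do not treat equality in \eqref{JL}, and we do not determine the blow-up rate of the threshold solution when \eqref{JL} fails.
The upper bound in \eqref{ell} comes from the tail of the kernel, and we do not know whether larger $\ell$ occur.
\vspace{5pt}

In the proofs of Theorems~\ref{T1} and \ref{T2} the monotonicity formula is replaced by a Liouville argument.
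An entire solution which is small at large scales decays fast in space, so it has finite energy.
A local energy inequality then forces it to be stationary, and the Pohozaev identity excludes this.
Local dissipation estimates are used for subcritical Liouville theorems in \cite{GOX,Q}.
There the scaling makes the dissipation small, while here the spatial decay does.
For Theorem~\ref{T3} we follow \cite{HV} in perturbing $U$ by a linear mode and adjusting finitely many parameters.
However, we need neither the spectrum of the linearized operator nor a regular steady state.
We use only the heat kernel bounds of \cite{BGJP}, a compactness property of the rescaled semigroup, and one barrier.

Section~2 contains basic facts on minimal solutions.
In Section~3 we show that smallness propagates from one scale to all smaller scales,
and in Section~4 we deduce Theorems~\ref{T1} and \ref{T2}.
Section~5 is devoted to the equation linearized at $U$.
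Theorem~\ref{T3} is proved in Section~6.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The letters $C$ and $c$ stand for positive constants which may change from line to line,
and $f\asymp g$ means $cg\le f\le Cg$.
We fix a unit vector $e_1$.
The equation is invariant under the scaling $u\mapsto r^au(rx,r^\theta t)$.
Note that $ap=a+\theta$ and $a(p+1)=2a+\theta<n$.

\subsection{The fractional heat semigroup}
We write
$$
Af(x):=(-\Delta)^{\frac\theta2}f(x)=\frac{c_*}2\int_{\R^n}\frac{2f(x)-f(x+y)-f(x-y)}{|y|^{n+\theta}}\,dy,
$$
where $c_*=c_*(n,\theta)>0$ and the value $+\infty$ is allowed.
The kernel $G$ is radially nonincreasing, and $G(x,t)\asymp t(|x|+t^{1/\theta})^{-n-\theta}$. Hence
\begin{equation}\label{Spower}
S(t)|x|^{-s}\le C(|x|+t^{\frac1\theta})^{-s},\qquad -\theta<s<n.
\end{equation}
The integrated form of \eqref{Lambda} is
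\begin{equation}\label{Sid}
|x|^{-s}=S(t)|x|^{-s}+\Lambda(s)\int_0^tS(\tau)|x|^{-s-\theta}\,d\tau,\qquad-\theta<s<n-\theta .
\end{equation}
The operator $I:=\int_0^\infty S(\tau)\,d\tau$ is the convolution with a multiple of $|x|^{\theta-n}$. By \eqref{Sid},
\begin{equation}\label{Riesz}
S(t)|x|^{-s}\le|x|^{-s},\qquad I|x|^{-s-\theta}=\Lambda(s)^{-1}|x|^{-s},\qquad 0<s<n-\theta .
\end{equation}

\subsection{Minimal solutions}
We use the following standard facts.
The minimal solution $u$ satisfies the identity in \eqref{inteq} at every point.
It lies below every supersolution of that integral equation,
and $u(\cdot+s)$ is the minimal solution with the initial function $u(s)$.
If $\varphi$ is radially nonincreasing, then so is $u(t)$.

For bounded $\varphi$ and $t<T(\varphi)$, the function $u$ is the unique bounded solution,
and it depends continuously on $\varphi\in L^\infty$.
It is classical for $t>0$.
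Indeed, on compact subintervals of $(0,T(\varphi))$ the functions $\nabla u$ and $\partial_tu$ are bounded and continuous,
the integral $Au$ converges absolutely,
and $\partial_tu$ is uniformly H\"older continuous in $x$ with any exponent less than one.
If $\varphi$ is Lipschitz continuous, then $\nabla u$ is bounded up to $t=0$.

Let $u$ be radially nonincreasing and finite almost everywhere in $\R^n\times(0,T)$, where $T\le\infty$.
Applying \eqref{nec} to $u(t)$, we find $M=M(n,\theta,p)$ such that
\begin{equation}\label{Kaplan}
u(x,t)\le M\bigl(|x|^{-a}+(T-t)^{-\frac a\theta}\bigr),\qquad 0\le t<T.
\end{equation}

Set $a_1:=3(n-\theta)/4>a$ and $\|f\|_*:=\sup_{x\ne0}|x|^a|f(x)|$.
Let ${\mathcal O}$ be the set of all $f\ge0$ such that $\|f\|_*<\infty$ and $|x|^af(x)\to0$ as $|x|\to\infty$.
If $f\in{\mathcal O}$, then $f\le\delta|x|^{-a}+C_\delta|x|^{-a_1}$ for every $\delta>0$.
By \eqref{Spower} and \eqref{Riesz}, this gives $\|S(t)f\|_*\to0$ as $t\to\infty$.
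Moreover, if $\varphi\in{\mathcal O}$ and $\|u(t)\|_*$ is bounded on $[0,T]$,
then $u(t)\le S(t)\varphi+Ct|x|^{-a-\theta}$, and therefore
\begin{equation}\label{far}
|x|^au(x,t)\to0\quad\mbox{as $|x|\to\infty$, uniformly on $[0,T]$.}
\end{equation}

\begin{lemma}\label{Lsmall}
There exists $\epsilon_0>0$, with $2\epsilon_0^{p-1}\le\min\{\Lambda(a),\Lambda(a_1)\}$,
such that the minimal solution has the following properties.
\begin{itemize}
\item[{\rm (1)}] If $\varphi\le\epsilon_0(|x|^{-a}+1)$, then $\|u(t)\|_{L^\infty}\le Ct^{-a/\theta}$ for $0<t\le2$.
\item[{\rm (2)}] If $\|\varphi\|_*\le\epsilon_0$, then $\|u(t)\|_*\le\|\varphi\|_*$ and $\|u(t)\|_{L^\infty}\le C\|\varphi\|_*t^{-a/\theta}$ for $t>0$.
\item[{\rm (3)}] If $\|\varphi\|_*\le\epsilon_0$ and $\varphi\in{\mathcal O}$, then $\|u(t)\|_*+t^{a/\theta}\|u(t)\|_{L^\infty}\to0$ as $t\to\infty$.
\end{itemize}
\end{lemma}
{\bf Proof.}
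Let $W:=(|x|+t^{1/\theta})^{-a}$. Then $W(s)^p\le\min\{|x|^{-a-\theta},s^{-a/\theta-1}\}$.
By \eqref{Riesz} the integral $\int_0^tS(t-s)W(s)^p\,ds$ is at most $C|x|^{-a}$.
Splitting it at $t/2$ and using \eqref{Spower}, we see that it is also at most $Ct^{-a/\theta}$.
Hence it is at most $CW(t)$.
If $C$ is large and then $\epsilon_0$ is small, it follows that $C\epsilon_0(W+1)$ is a supersolution in case~(1)
and that $C\|\varphi\|_*W$ is a supersolution in case~(2).
In case~(2) the function $\|\varphi\|_*|x|^{-a}$ is another supersolution by \eqref{Sid}.
This proves (1) and (2).

In case~(3), for $t>t_1>0$ we have by \eqref{Riesz}
$$
\|u(t)\|_*\le\|S(t-t_1)u(t_1)\|_*+\frac12\sup_{s\ge t_1}\|u(s)\|_* .
$$
Since $u(t_1)\in{\mathcal O}$ by \eqref{far}, letting $t\to\infty$ and then $t_1\to\infty$ gives $\|u(t)\|_*\to0$.
It remains to apply (2) to $u(t/2)$.
$\Box$\vspace{5pt}

For $\delta>0$ let
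\begin{equation}\label{Phi}
\Phi_\delta(s):=s(1+\delta s^{p-1})^{-\frac1{p-1}},\qquad s\ge0.
\end{equation}
This function is bounded, increasing, and concave, and $\Phi_\delta'(s)s^p=\Phi_\delta(s)^p$.
The next lemma adapts an argument of \cite{BCMR}.
\begin{lemma}\label{Lconcave}
Let $\varphi$ be bounded and Lipschitz continuous. Assume that problem~\eqref{P} has a global solution.
Then, for $0<\mu<1$, the minimal solution with the initial function $\mu\varphi$ is bounded in $\R^n\times(0,\infty)$.
\end{lemma}
{\bf Proof.}
The Picard iterates $u_j$ for $\varphi$ are bounded and uniformly continuous on bounded time intervals.
For $0\le s<s'$, the concavity of $\Phi_\delta$ and Jensen's inequality give
$$
\Phi_\delta(u_{j+1}(s'))\ge S(s'-s)\Phi_\delta(u_{j+1}(s))+\Phi_\delta'(u_{j+1}(s'))\int_s^{s'}S(s'-\tau)u_j(\tau)^p\,d\tau .
$$
We apply $S(t-s')$, sum over a partition of $[0,t]$, and let the mesh tend to zero. Then
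$$
\Phi_\delta(u_{j+1}(t))\ge S(t)\Phi_\delta(\varphi)+\int_0^tS(t-s)\bigl[\Phi_\delta'(u_{j+1})u_j^p\bigr](s)\,ds .
$$
By Fatou's lemma, $\Phi_\delta(u)$ is a bounded supersolution with the initial function $\Phi_\delta(\varphi)$.
Since $\Phi_\delta(\varphi)\ge\mu\varphi$ for small $\delta$, the lemma follows.
$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Propagation of smallness}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The following proposition takes the place of the $\varepsilon$-regularity theorem of the local theory.
The constant $\epsilon_0$ is that of Lemma~\ref{Lsmall}.
\begin{proposition}\label{Peps}
There exists $K=K(n,\theta,p)\ge1$ with the following property.
Let $r>0$, and let $u$ be a bounded, radially nonincreasing solution in $\R^n\times[-Kr^\theta,Kr^\theta]$ such that
$$
u(x,t)\le\epsilon_0|x|^{-a}\quad\mbox{for}\quad r\le|x|\le Kr,\quad|t|\le Kr^\theta .
$$
Then $u(x,0)\le\epsilon_0|x|^{-a}$ for all $0<|x|\le Kr$.
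\end{proposition}
The proof requires three lemmas. We set
$$
\cE(f,g)(x):=\frac{c_*}2\int_{\R^n}\frac{(f(x)-f(y))(g(x)-g(y))}{|x-y|^{n+\theta}}\,dy,\qquad\cE(f):=\cE(f,f),
$$
and $\phi_R(x):=(1+|x|^2/R^2)^{-(n+\theta)/2}$.
\begin{lemma}\label{Ldiss}
Let $R>0$ and $t_0\le0$. Let $u$ be a bounded solution in $\R^n\times[t_0,3R^\theta]$ with $u(t_0)$ Lipschitz continuous.
Set $J_i:=(-iR^\theta,iR^\theta)\cap(t_0,\infty)$. Then
\begin{equation}\label{diss}
\begin{split}
\int_{J_1}\!\int_{\R^n}\phi_R|\partial_tu|^2\,dx\,dt
&\le CR^{-\theta}\int_{J_3}\!\int_{\R^n}\phi_R\bigl(u^{p+1}+R^{-\theta}u^2\bigr)\,dx\,dt\\
&\qquad+C\int_{\R^n}\phi_R\bigl(\cE(u(t_0))+R^{-\theta}u(t_0)^2\bigr)\,dx,
\end{split}
\end{equation}
where $C=C(n,\theta,p)$.
If $t_0<-3R^\theta$, then the last integral and the assumption on $u(t_0)$ can be dropped.
\end{lemma}
{\bf Proof.}
By scaling we may take $R=1$. Write $\phi=\phi_1$.
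We have $\cE(\sqrt\phi)\le C\phi$.
This follows from $|\nabla\sqrt\phi|\le C\sqrt\phi$ in the region $|x-y|\le1$,
and from $\int_{|x-y|>1}\phi(y)|x-y|^{-n-\theta}\,dy\le C\phi(x)$ in its complement.
For $g=u$ or $g=\partial_tu$, symmetrization in $x$ and $y$ gives
$$
\int\phi g\,Au\,dx=\int\phi\,\cE(u,g)\,dx+\int g\,\cE(u,\phi)\,dx .
$$
We factor $\phi(x)-\phi(y)$ as a difference of squares and apply the Cauchy--Schwarz inequality. Then
$$
\left|\int g\,\cE(u,\phi)\,dx\right|
\le2\left(\int g^2\cE(\sqrt\phi)\,dx\right)^{\frac12}\left(\int\phi\,\cE(u)\,dx\right)^{\frac12}
\le C\left(\int\phi g^2\,dx\right)^{\frac12}\left(\int\phi\,\cE(u)\,dx\right)^{\frac12}.
$$
Let $D:=\int\phi\,\cE(u)$, $F:=\int\phi u^{p+1}$, $H:=\int\phi u^2$, and $E:=D/2-F/(p+1)$.
Multiplying the equation by $\phi\,\partial_tu$ and by $\phi u$, we obtain
$$
E'\le-\frac12\int\phi|\partial_tu|^2\,dx+CD,\qquad H'\le-D+2F+CH .
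$$
We integrate the first inequality against a cutoff function in $t$ which equals one on $[-1,1]$ and is supported in $(-2,2)$.
This bounds the left-hand side of \eqref{diss} by $C\int_{J_2}(D+F)\,dt+CD(t_0)$.
In the same way the second inequality gives $\int_{J_2}D\,dt\le C\int_{J_3}(F+H)\,dt+H(t_0)$.
No terms at $t_0$ appear if $t_0<-3$. The lemma follows.
$\Box$\vspace{5pt}

The next lemma is the Pohozaev obstruction, in a form which allows a singularity at the origin.
\begin{lemma}\label{Lpoh}
Let $w\in L^{p+1}(\R^n)$ be nonnegative and radially nonincreasing. If $w=Iw^p$, then $w\equiv0$.
\end{lemma}
{\bf Proof.}
For $s>1$ set $w_s(x):=w(sx)\le w(x)$.
The function $g:=I\chi_{B(0,1)}$ is positive and continuous, and $|x|^{n-\theta}g(x)$ has a positive limit at infinity.
Hence $\sup_xg(x)/g(sx)\to1$ as $s\downarrow1$.
By scaling, the same supremum is obtained for every ball centered at the origin.
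Since $w^p$ is a superposition of characteristic functions of such balls,
we have $w\le(1+o(1))w_s$ uniformly as $s\downarrow1$. Therefore
$$
w^p(w-w_s)=\frac{1+o(1)}{p+1}(w^{p+1}-w_s^{p+1}),\qquad
w(w^p-w_s^p)=\frac{p+o(1)}{p+1}(w^{p+1}-w_s^{p+1}),
$$
uniformly in $x$.
On the other hand, $w_s=s^\theta Iw_s^p$, so $\int w^pw_s=s^\theta\int ww_s^p$ by the symmetry of $I$.
Let $F:=\int w^{p+1}$. Since $\int(w^{p+1}-w_s^{p+1})=(1-s^{-n})F$, we obtain
$$
F\left(1-\frac{n(s-1)}{p+1}\right)=s^\theta F\left(1-\frac{np(s-1)}{p+1}\right)+o(s-1).
$$
If $F>0$, this gives $\theta=n(p-1)/(p+1)$, that is, $p=p_S$. Hence $F=0$.
$\Box$

\begin{lemma}\label{Lcpt}
For $k=1,2,\dots$, let $-k\le t_k\le0$, and let $u_k$ be a bounded, radially nonincreasing solution in $\R^n\times[t_k,2k]$
such that $u_k\le\epsilon_0|x|^{-a}$ for $1\le|x|\le k$.
Assume one of the following conditions.
\begin{itemize}
\item[{\rm (i)}] $t_k=-k$ for all $k$.
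\item[{\rm (ii)}] The functions $\varphi_k:=u_k(t_k)$ are Lipschitz continuous.
The functions $|x|^a(\varphi_k+|x||\nabla\varphi_k|)$ are uniformly bounded,
and they tend to zero uniformly in $\{|x|\ge\delta\}$ for every $\delta>0$.
\end{itemize}
Then $u_k(x,0)\to0$ for every $x\ne0$.
\end{lemma}
{\bf Proof.}
It suffices to prove the assertion along a subsequence of any given subsequence.
We extend $u_k$ by zero for $t<t_k$, and we set $\Omega:=(\R^n\setminus\{0\})\times\R$.
\newline
\underline{Step 1.} We pass to the limit.
Let $\cG f(t):=\int_{-\infty}^tS(t-s)f(s)\,ds$.
The map which sends $(x,t)\in\Omega$ to the function
$$
(y,s)\mapsto G(x-y,t-s)\chi_{\{s<t\}}|y|^{-a-\theta}
$$
is continuous into $L^1(\R^{n+1})$.
Indeed, it is continuous almost everywhere, and the norm $\Lambda(a)^{-1}|x|^{-a}$ is continuous.
Hence
\begin{equation}\label{equi}
\mbox{the family $\{\cG f:|f|\le C|x|^{-a-\theta}\}$ is locally bounded and equicontinuous in $\Omega$.}
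\end{equation}
By \eqref{Kaplan} we have $u_k\le M(|x|^{-a}+k^{-a/\theta})$ for $t\le k$.
Let $f_k:=\min\{u_k,2M|x|^{-a}\}^p\chi_{\{t<k\}}$.
Then $0\le u_k^p-f_k\le Ck^{-a/\theta-1}$ for $t<k$, and so
$$
u_k(t)=S(t-t_k)u_k(t_k)+\cG f_k(t)+O(k^{-\frac a\theta}),\qquad t_k\le t\le k .
$$
The first term on the right tends to zero locally uniformly in $\Omega$.
In case~(i) this follows from \eqref{Spower}.
In case~(ii) we split $\varphi_k$ at $|y|=\delta$, and we use \eqref{Riesz} and $G(x-y,t)\le C|x-y|^{-n}$.
Thus a subsequence of $\{u_k\}$ converges locally uniformly in $\Omega$ to a radially nonincreasing function $u$ such that
$$
u=\cG u^p,\qquad 0\le u\le M|x|^{-a},\qquad u\le\epsilon_0|x|^{-a}\quad\mbox{for}\quad|x|\ge1 .
$$
\underline{Step 2.} We show that $u$ decays fast.
The function $\bar u(x):=\sup_tu(x,t)$ satisfies
$$
\bar u\le I\bar u^p\le I\bigl[M^p|x|^{-a_1-\theta}+\epsilon_0^{p-1}|x|^{-\theta}\bar u\bigr].
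$$
By \eqref{Riesz} and the choice of $\epsilon_0$, a bound $\bar u\le\alpha|x|^{-a}+\beta|x|^{-a_1}$ implies
$\bar u\le\frac\alpha2|x|^{-a}+(C+\frac\beta2)|x|^{-a_1}$.
Iteration gives $\bar u\le C\min\{|x|^{-a},|x|^{-a_1}\}$.
Since $p>p_S$, we have $a(p+1)<n<a_1(p+1)$ and $2a<n-\theta<2a_1$. Therefore
\begin{equation}\label{finite}
\bar u\in L^{p+1}(\R^n),\qquad\lim_{R\to\infty}R^{-\theta}\int_{\R^n}\phi_R\bar u^2\,dx=0 .
\end{equation}
\underline{Step 3.} We show that $u\equiv0$.
Fix $R>0$ and apply Lemma~\ref{Ldiss} to $u_k$.
In case~(i) the last term in \eqref{diss} is absent for large $k$.
In case~(ii), splitting the integral at $|y-x|=|x|/2$, we see that
$\cE(\varphi_k)\le C|x|^{-2a-\theta}$ and $\cE(\varphi_k)\to0$ for $x\ne0$.
So this term tends to zero by dominated convergence.
The jump $\varphi_k$ of $u_k$ at $t_k$ tends to zero in $L^1_{\rm loc}$, and it does not contribute to $\partial_tu$.
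By weak lower semicontinuity, dominated convergence, and \eqref{finite} we obtain
\begin{equation}\label{limdiss}
\int_{-R^\theta}^{R^\theta}\!\int_{\R^n}\phi_R|\partial_tu|^2\,dx\,dt
\le CR^{-\theta}\int_{-3R^\theta}^{3R^\theta}\!\int_{\R^n}u^{p+1}\,dx\,dt+o(1)\quad\mbox{as}\quad R\to\infty .
\end{equation}
The right-hand side is bounded by \eqref{finite}. Hence $\partial_tu\in L^2(\R^{n+1})$.

Let $|\tau_j|\to\infty$. By \eqref{equi}, a subsequence of $u(\cdot,\cdot+\tau_j)$ converges to a function $w\le\bar u$
with $w=\cG w^p$ and $\partial_tw=0$.
Then $w=Iw^p$, and $w\equiv0$ by Lemma~\ref{Lpoh}.
It follows from \eqref{finite} that $\int u(t)^{p+1}\,dx\to0$ as $|t|\to\infty$.
Now the right-hand side of \eqref{limdiss} tends to zero, so $\partial_tu\equiv0$.
A second application of Lemma~\ref{Lpoh} gives $u\equiv0$.
$\Box$\vspace{5pt}

\noindent
{\bf Proof of Proposition~\ref{Peps}.}
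By Lemma~\ref{Lcpt}~(i) there exists an integer $k_0$ with the following property.
If $u$ is a bounded, radially nonincreasing solution in $\R^n\times[-k_0,2k_0]$
and $u\le\epsilon_0|x|^{-a}$ for $1\le|x|\le k_0$, then $u(e_1/2,0)\le\epsilon_0$.
Consequently $u(x,0)\le\epsilon_0|x|^{-a}$ for $1/2\le|x|\le1$.

Set $K:=2k_0/(1-2^{-\theta})$ and $r_j:=2^{-j}r$, so that $Kr_j^\theta-Kr_{j+1}^\theta=2k_0r_j^\theta$.
By scaling, translation in time, and induction on $j$, we have
$u\le\epsilon_0|x|^{-a}$ for $r_j\le|x|\le Kr$ and $|t|\le Kr_j^\theta$.
Letting $j\to\infty$, we complete the proof.
$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorems~\ref{T1} and \ref{T2}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
{\bf Proof of Theorem~\ref{T1}.}
Note that $\varphi\in{\mathcal O}$. Let
$$
\cD:=\Bigl\{\mu>0\,:\,T(\mu\varphi)=\infty,\ \lim_{t\to\infty}\|u_\mu(t)\|_*=0\Bigr\},\qquad\mu^*:=\sup\cD .
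$$
\underline{Step 1.}
We show that $\cD=(0,\mu^*)$ with $0<\mu^*<\infty$.
The set $\cD$ contains all small $\mu$ by Lemma~\ref{Lsmall}.
It is an interval by comparison, and it is bounded by \eqref{Kaplan}.
Let $\mu\in\cD$, and choose $t_0$ with $\|u_\mu(t_0)\|_*<\epsilon_0$.
If $\mu'$ is close to $\mu$, then $T(\mu'\varphi)>t_0$, and Gronwall's inequality gives
$$
|u_{\mu'}(t)-u_\mu(t)|\le C|\mu'-\mu|S(t)\varphi\le C|\mu'-\mu||x|^{-a},\qquad 0\le t\le t_0 .
$$
Thus $\|u_{\mu'}(t_0)\|_*<\epsilon_0$, and $u_{\mu'}(t_0)\in{\mathcal O}$ by \eqref{far}.
Lemma~\ref{Lsmall} shows that $\mu'\in\cD$. Hence $\cD$ is open.
Assertion~(a) follows from Lemma~\ref{Lsmall}~(3).
\newline
\underline{Step 2.}
For $\mu\in\cD$, let $R_\mu$ be the least number $R\ge1$ such that
$$
u_\mu(x,t)\le\epsilon_0|x|^{-a}\quad\mbox{for}\quad|x|\ge R,\quad t\ge0 .
$$
It is finite by \eqref{far} and the definition of $\cD$. We claim that $R_*:=\sup_{\mu\in\cD}R_\mu<\infty$.

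Suppose that $R_k:=R_{\mu_k}\to\infty$.
For large $k$ there exist $\tau_k\ge0$ and $x_k$ such that $R_k/2\le|x_k|\le R_k$ and $u_{\mu_k}(x_k,\tau_k)>\epsilon_0|x_k|^{-a}$.
The functions
$$
u_k(x,t):=R_k^au_{\mu_k}(R_kx,\tau_k+R_k^\theta t),\qquad t\ge t_k:=-\tau_kR_k^{-\theta},
$$
satisfy $u_k\le\epsilon_0|x|^{-a}$ for $|x|\ge1$, and $u_k(e_1/2,0)\ge\epsilon_0$.
If $t_k\le-k$ for infinitely many $k$, then this contradicts Lemma~\ref{Lcpt}~(i) after restricting the time interval.
Otherwise it contradicts Lemma~\ref{Lcpt}~(ii),
because $u_k(x,t_k)=\mu_kR_k^a\varphi(R_kx)$ and \eqref{decay} holds.
This proves the claim.
\newline
\underline{Step 3.}
We prove (b). Set $T_1:=KR_*^\theta$.
By Step~2 and Proposition~\ref{Peps} with $r=R_*$,
$$
\|u_\mu(t)\|_*\le\epsilon_0\quad\mbox{for}\quad t\ge T_1,\quad\mu\in\cD .
$$
Furthermore, $\|u_\mu(t)\|_*\le M$ for all $t\ge0$ by \eqref{Kaplan}.
By monotone convergence $u_\mu\uparrow u_{\mu^*}$ as $\mu\uparrow\mu^*$, so $u_{\mu^*}$ satisfies both bounds.
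In particular, it is a global solution, and $u_{\mu^*}(T_1)\in{\mathcal O}$ by \eqref{far}.
By Lemma~\ref{Lsmall}, it is bounded for $t\ge T_1+1$, it satisfies \eqref{fast}, and $\|u_{\mu^*}(t)\|_*\to0$.
If $T(\mu^*\varphi)=\infty$, then $\mu^*\in\cD$, which contradicts Step~1. Thus $T(\mu^*\varphi)<\infty$.
\newline
\underline{Step 4.}
If a global solution existed for some $\mu>\mu^*$, then $u_{\mu^*}$ would be bounded by Lemma~\ref{Lconcave}.
This contradicts Step~3, and (c) follows.
$\Box$\vspace{5pt}

\noindent
{\bf Proof of Theorem~\ref{T2}.}
Let $0<\sigma^\theta\le T/2$, and set
$$
v(x,t):=\sigma^au(\sigma x,T+\sigma^\theta t)\quad\mbox{for}\quad t\ge-2,\qquad d:=v(e_1,0).
$$
We have to bound $d$ from below. Fix $r\in(0,1)$ with $Kr^\theta\le1/2$.
For $-3/2\le t\le-1/2$ and $|x|\ge r$ we have
$$
d\ge\int_{B(0,r)}G(e_1-y,-t)v(y,t)\,dy\ge c\,v(re_1,t)\ge c\,v(x,t),
$$
where $c=c(n,\theta,p)>0$.
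Suppose that $d\le c\epsilon_0\min\{1,(Kr)^{-a}\}$.
Then Proposition~\ref{Peps}, applied around the time $-1$, yields $v(x,-1)\le\epsilon_0(|x|^{-a}+1)$ in $\R^n$.
By Lemma~\ref{Lsmall}~(1), $v$ is bounded for $|t|\le1/2$. This contradicts the definition of $T$, and the lower bound follows.
Finally, Fatou's lemma applied to \eqref{inteq} gives $\liminf_{t\uparrow T}u(x,t)\ge u(x,T)$.
Since $|x|^{-a}\notin L^{n/a}_{\rm loc}$, the last assertion follows.
$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Estimates for the linearized equation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
From now on we assume \eqref{JL} and \eqref{ell}, and we set
$$
V:=pU^{p-1}=\Lambda(\gamma)|x|^{-\theta},\qquad h:=|x|^{-\gamma},\qquad b:=\theta\ell-\gamma\in(-a,\theta).
$$
We fix $\kappa\in(0,1)$ so small that
\begin{equation}\label{exps}
\gamma_1:=\gamma+\kappa(\gamma-a)<\frac{n-\theta}2,\qquad
\nu_1:=b+\kappa(a+b)<\min\{\theta,b+\theta\}.
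\end{equation}

Let $P(t)$ be the semigroup of the equation $\partial_tz+Az=Vz$, defined by the perturbation series
$P(t)f=\sum_{k\ge0}(\cG V)^k[S(\cdot)f](t)$.
Here and below $\cG$ denotes the Duhamel integral for $S$ from the initial time.
By \cite[Theorem~1.1]{BGJP}, the kernel $\tilde G(t,x,y)$ of $P(t)$ is symmetric, is continuous for $t>0$ and $x,y\ne0$, and satisfies
\begin{equation}\label{kernel}
\tilde G(t,x,y)\asymp\bigl(1+t^{\frac\gamma\theta}|x|^{-\gamma}\bigr)\bigl(1+t^{\frac\gamma\theta}|y|^{-\gamma}\bigr)G(x-y,t).
\end{equation}
It has the same scaling as $G$. By \eqref{Spower} and \eqref{kernel},
\begin{equation}\label{Ppower}
P(t)|x|^{-s}\le Ch(x)\bigl(|x|+t^{\frac1\theta}\bigr)^{\gamma-s},\qquad-\theta<s<n-\gamma .
\end{equation}

The main result of this section says that, after a finite-dimensional correction of the initial function,
a solution vanishes at $(x,t)=(0,0)$ to an order higher than $b$.
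For $\nu\in(b,\nu_1)$ and $-1\le t\le0$ we write
$$
r(t):=|t|^{\frac1\theta},\qquad
\omega(x,t):=r(t)^{\gamma_1+\nu}|x|^{-\gamma_1}+|x|^\nu,\qquad\omega_1(x):=\omega(x,-1).
$$
Note that $\omega\le\omega_1$ and $\omega\asymp|x|^{-\gamma_1}(|x|+r(t))^{\gamma_1+\nu}$.
\begin{proposition}\label{Plin}
There exist $\nu\in(b,\nu_1)$, $C>0$, and a finite-dimensional space $Z$ of radial functions in $C_c^\infty(\R^n\setminus\{0\})$
with the following property.
Let $\delta>0$, and let $g=g(x)$ and $f=f(x,t)$ be radial measurable functions such that
\begin{equation}\label{data}
|g|\le\delta\omega_1,\qquad|f|\le\delta(1+|x|^{-\theta})\omega\quad\mbox{for}\quad-1<t<0 .
\end{equation}
Then there exists $\Xi=\Xi(g,f)\in Z$ such that $|\Xi|\le C\delta\omega_1$ and the function
$$
z(t):=P(t+1)(g+\Xi)+\int_{-1}^tP(t-s)f(s)\,ds
$$
satisfies $|z|\le C\delta\omega$ for $-1\le t<0$.
The map $f\mapsto\Xi(g,f)$ is continuous under almost everywhere convergence within the class \eqref{data}.
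\end{proposition}
{\bf Proof.}
By linearity we may take $\delta=1$.
\newline
\underline{Step 1.} We study the rescaled semigroup.
Fix $\nu_2$ with $\max\{\nu_1,0\}<\nu_2<\theta$, and let $X$ be the space of radial functions in $L^1(\varpi\,dx)$, where
$$
\varpi(x):=|x|^{-\gamma_1}(1+|x|)^{\gamma_1-n-\nu_2}.
$$
For $0<\sigma<1/2$ define $(\cT f)(y):=[P(1-\sigma^\theta)f](\sigma y)$.
By the symmetry of $\tilde G$,
$$
\|\cT f\|_X\le\int|f|\,k\,dx,\qquad k:=P(1-\sigma^\theta)\varpi_\sigma,\qquad\varpi_\sigma(y):=\sigma^{-n}\varpi(y/\sigma).
$$
For $|x|\le2$ we have $k(x)\le C_\sigma|x|^{-\gamma}$ by \eqref{Ppower}.
For $|x|\ge2$ we split the integral defining $k(x)$ at $|y|=|x|/2$.
Using $\varpi_\sigma(y)\le\sigma^{\nu_2}|y|^{-n-\nu_2}$ in the outer part and \eqref{kernel} in both parts, we obtain
$$
k(x)\le C_0\sigma^{\nu_2}\varpi(x)+C_\sigma|x|^{-n-\theta},
$$
where $C_0$ is independent of $\sigma$.
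Since $\gamma<\gamma_1$ and $\nu_2<\theta$, there is a compact annulus $\Sigma\subset\R^n\setminus\{0\}$
outside which $k\le2C_0\sigma^{\nu_2}\varpi$.
Hence the operator $f\mapsto\cT((1-\chi_\Sigma)f)$ has norm at most $2C_0\sigma^{\nu_2}$.

The map $x\mapsto\tilde G(1-\sigma^\theta,\sigma\,\cdot,x)$ is continuous from $\Sigma$ into $L^1(\varpi\,dy)$,
by \eqref{kernel} and dominated convergence.
Its image is compact, so the operator $f\mapsto\cT(\chi_\Sigma f)$ is compact.
Thus the essential spectral radius of $\cT$ is at most $2C_0\sigma^{\nu_2}$.

We fix $\sigma$ with $2C_0\sigma^{\nu_2}<\sigma^{\nu_1}$.
Then the part of the spectrum of $\cT$ of modulus at least $\sigma^{\nu_1}$ consists of finitely many eigenvalues of finite algebraic multiplicity.
We choose $\nu\in(b,\nu_1)$ such that none of them has modulus $\sigma^\nu$.
Let $\Pi$ be the spectral projection for the eigenvalues of modulus greater than $\sigma^\nu$.
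It is real and has finite rank.
Radial functions in $C_c^\infty(\R^n\setminus\{0\})$ are dense in $X$,
so there is a space $Z$ of such functions which $\Pi$ maps isomorphically onto $\Pi X$.
\newline
\underline{Step 2.} We choose $\Xi$.
Since $\gamma<\gamma_1$ and $\gamma_1+\theta<n-\gamma$, estimate \eqref{Ppower} gives
$\int_0^\infty P(\tau)|x|^{-\gamma_1-\theta}\,d\tau\le C|x|^{-\gamma_1}$.
Moreover, $(1+|x|^{-\theta})\omega_1\le C(|x|^{-\gamma_1-\theta}+|x|^\nu)$. Using \eqref{Ppower} again, we obtain
\begin{equation}\label{short}
\sup_{0<\tau\le1}P(\tau)\omega_1+\int_0^1P(\tau)\bigl[(1+|x|^{-\theta})\omega_1\bigr]\,d\tau\le C\omega_1 .
\end{equation}
Set $z_j(y):=z(\sigma^jy,-\sigma^{j\theta})$.
The rescaled source $\sigma^{j\theta}f(\sigma^jy,\sigma^{j\theta}s)$ is bounded by $\sigma^{j\nu}(1+|y|^{-\theta})\omega_1(y)$.
Hence \eqref{short} implies that
\begin{equation}\label{resc}
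\bigl|z(\sigma^jy,\sigma^{j\theta}s)-[P(s+1)z_j](y)\bigr|\le C\sigma^{j\nu}\omega_1(y),\qquad-1\le s<0 .
\end{equation}
Note that $\omega_1\in X$. Taking $s=-\sigma^\theta$, we find
$$
z_{j+1}=\cT z_j+f_j,\qquad\|f_j\|_X\le C\sigma^{j\nu},\qquad z_0=g+\Xi,
$$
where $f_j$ depends only on $f$.
Let $\cT_+$ be the restriction of $\cT$ to $\Pi X$. We define $\Xi\in Z$ by
$$
\Pi(g+\Xi)=-\sum_{i=0}^\infty\cT_+^{-i-1}\Pi f_i .
$$
The series converges geometrically, because the spectral radius of $\cT_+^{-1}$ is less than $\sigma^{-\nu}$.
This gives the bound on $\Xi$, and its continuity follows by dominated convergence. Furthermore,
$$
\Pi z_j=-\sum_{i\ge j}\cT_+^{j-i-1}\Pi f_i,\qquad
(1-\Pi)z_j=\cT^j(1-\Pi)z_0+\sum_{i<j}\cT^{j-i-1}(1-\Pi)f_i .
$$
The spectral radius of $\cT$ on $\ker\Pi$ is less than $\sigma^\nu$. Therefore $\|z_j\|_X\le C\sigma^{j\nu}$.
\newline
\underline{Step 3.} We prove the pointwise bound. Let $\rho:=|x|+r(t)$.
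If $\rho\ge\sigma$, then $|z|\le C\omega_1\le C\omega$ by \eqref{short}.
Otherwise we choose $j\ge0$ with $\sigma^{j+2}\le\rho<\sigma^{j+1}$, and we set $y:=\sigma^{-j}x$ and $s:=\sigma^{-j\theta}t$.
Then $|y|\le1/2$ and $s+1\ge1-2^{-\theta}$.
By \eqref{kernel} we have $\tilde G(s+1,y,y')\le C|y|^{-\gamma}\varpi(y')$. Thus \eqref{resc} yields
$$
|z(x,t)|\le C|y|^{-\gamma}\|z_j\|_X+C\sigma^{j\nu}\omega_1(y)\le C\sigma^{j\nu}|y|^{-\gamma_1}\le C\omega(x,t).
$$
The proof is complete.
$\Box$\vspace{5pt}

We also need to pass from $S(t)$ to $P(t)$ in integral inequalities.
\begin{lemma}\label{Lcomp}
Let $q:=h+|x|^s$, where $0\le s<\theta$.
Assume that $|z_0|\le Cq$, $|f|\le C(1+|x|^{-\theta})q$, and $z\le Cq$ for $0<t<T$.
If $z\le S(t)z_0+\cG[Vz+f]$, then
$$
z(t)\le P(t)z_0+\int_0^tP(t-\tau)f(\tau)\,d\tau .
$$
If $|z|\le Cq$ and equality holds in the assumption, then equality holds in the conclusion.
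\end{lemma}
{\bf Proof.}
We iterate the inequality $k$ times. This gives partial sums of the perturbation series, which converges absolutely by \eqref{Ppower},
and a remainder which is at most $C(\cG V)^kq$.
The remainder tends to zero, because $\sum_{k\ge1}(\cG V)^kq=\int_0^tP(\tau)[Vq]\,d\tau<\infty$ by \eqref{Ppower}.
For the last assertion, apply this to $\pm z$.
$\Box$\vspace{5pt}

Finally we introduce the mode which drives the blow-up:
$$
\Psi(x,t):=\sum_{k=0}^\ell c_k(-t)^{\ell-k}|x|^{\theta k-\gamma},\qquad
c_0:=1,\qquad c_{k+1}:=\frac{(\ell-k)c_k}{\Lambda(\gamma-\theta(k+1))-\Lambda(\gamma)} .
$$
The denominators are defined and negative, since $\gamma-\theta\ell>-\theta$. Thus $(-1)^\ell c_\ell>0$.
By \eqref{Lambda} we have $\partial_t\Psi+A\Psi=V\Psi$, and \eqref{Sid} and Lemma~\ref{Lcomp} give
\begin{equation}\label{PsiP}
\Psi(t)=P(t-t_0)\Psi(t_0)\quad\mbox{for all}\quad t_0<t .
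\end{equation}
We fix $\sigma_2\in(0,1)$ such that
\begin{equation}\label{Psib}
|\Psi|\le C\omega_0,\quad\omega_0:=|t|^\ell h+|x|^b;\qquad
|\Psi-(-t)^\ell h|\le\frac18|t|^\ell h\quad\mbox{if}\quad|x|\le\sigma_2|t|^{\frac1\theta}.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{T3}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We take $-1$ as the initial time and look for a solution which blows up at $t=0$ and is close to $U-\epsilon\Psi$ away from a small core.
The number $\nu$ and the space $Z$ are those of Proposition~\ref{Plin}.
In this section $o(1)$ denotes a quantity which tends to zero with $\epsilon$, and the constants $C$ do not depend on $\epsilon$.
We write
$$
N(u):=u^p-U^p-V(u-U).
$$
Then $N(u)\ge0$ by convexity. By Taylor's formula,
\begin{equation}\label{Nbound}
N(u)\le CV\frac{|U-u|^2}{U}\le CV|U-u|\left(\frac{|U-u|}U\right)^\alpha
\quad\mbox{if}\quad0\le u\le3U,\quad0\le\alpha\le1 .
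\end{equation}

\subsection{A barrier}
\begin{lemma}\label{Lbar}
There exists a bounded continuous function $Q$ such that $AQ\ge Q^p$ at every point of $\R^n$ and
$$
\max\Bigl\{c(1+|x|)^{-a},\,U-\frac h2\Bigr\}\le Q\le U .
$$
\end{lemma}
{\bf Proof.}
For small $\beta>0$ let $W_1:=U-\beta(h-|x|^{-\gamma_1})$.
Then $W_1>U$ for $|x|<1$, and $U/2\le W_1\le U$ for $|x|\ge1$.
For $|x|\ge1$, by \eqref{Lambda}, \eqref{Nbound}, and $\gamma_1\le2\gamma-a$,
$$
AW_1-W_1^p=\beta(\Lambda(\gamma_1)-\Lambda(\gamma))|x|^{-\gamma_1-\theta}-N(W_1)
\ge(c\beta-C\beta^2)|x|^{-\gamma_1-\theta}.
$$
We fix $\beta$ so that this is nonnegative.

Let $W_2:=\Phi_\delta(U)$, with $\Phi_\delta$ as in \eqref{Phi}.
This function is bounded, positive, and continuous, and $0\le U-W_2\le C\delta U^p$.
By concavity, $AW_2\ge\Phi_\delta'(U)AU=W_2^p$ for $x\ne0$.
Also $AW_2(0)=+\infty$, since $W_2(0)-W_2(y)\asymp|y|^\theta$ near the origin.
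For small $\delta$ we have $W_2-W_1\ge c$ in $\{2\le|x|\le3\}$, with $c$ independent of $\delta$. Define
$$
W:=\min\{W_1,W_2\}\quad\mbox{for}\quad|x|\le2,\qquad W:=W_1\quad\mbox{for}\quad|x|\ge2 .
$$
Then $W$ is bounded, positive, and continuous, $W\le W_1$, and $0\le U-W\le Ch$.

If $W(x)=W_1(x)$, then $|x|\ge1$ and $AW(x)\ge AW_1(x)\ge W(x)^p$.
Otherwise $|x|<2$ and $W(x)=W_2(x)$.
Since $W_2-W\ge0$ in $\{|y|\le3\}$ and $W_2-W\ge-C\delta U^p$ outside, we have
$$
\int_{\R^n}\frac{W_2(y)-W(y)}{|x-y|^{n+\theta}}\,dy\ge c-C\delta>0
$$
for small $\delta$. Hence $AW(x)\ge AW_2(x)\ge W(x)^p$.
The function $Q:=\lambda^{-a}W(\cdot/\lambda)$ satisfies $U-Q\le C\lambda^{\gamma-a}h$,
and it has the required properties if $\lambda$ is small.
$\Box$\vspace{5pt}

We set $Q_\lambda:=\lambda^{-a}Q(\cdot/\lambda)$ and $\lambda(t):=(\epsilon|t|^\ell)^{1/(\gamma-a)}$.
Then $\lambda(t)\le r(t)$ by \eqref{ell}, and
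\begin{equation}\label{Ql}
\max\Bigl\{c(\lambda+|x|)^{-a},\,U-\frac\epsilon2|t|^\ell h\Bigr\}\le Q_\lambda\le\min\{U,C\lambda^{-a}\}
\quad\mbox{if}\quad0<\lambda\le\lambda(t).
\end{equation}

\subsection{Initial functions}
Let $\lambda_0:=\lambda(-1)$ and $R_\epsilon:=\epsilon^{-2/(2a+b+\nu)}$. Then
\begin{equation}\label{Reps}
R_\epsilon\to\infty,\qquad\epsilon R_\epsilon^{a+b}\to0,\qquad\epsilon R_\epsilon^{a+\nu}\to\infty\qquad\mbox{as}\quad\epsilon\to0 .
\end{equation}
Let $Y:=U-\epsilon\Psi(\cdot,-1)$, and let $K_0$ be a large constant. In $\{K_0\lambda_0\le|x|\le2R_\epsilon\}$ we have
$$
|Y-U|+|x||\nabla(Y-U)|\le C\epsilon(h+|x|^b)\le\bigl(CK_0^{a-\gamma}+o(1)\bigr)U .
$$
So $Y$ is positive and radially decreasing there, and $Y\le5U/4$.
Take a smooth nonincreasing function $\zeta$ with $\zeta=1$ on $[0,1]$ and $\zeta=0$ on $[2,\infty)$.
For a small constant $\eta\in(0,1/2)$, which will be fixed in Lemma~\ref{Lap}, we define
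$$
\cB:=\Bigl\{\xi\in Z:|\xi|\le\frac\eta2\omega_1\Bigr\},\qquad
\varphi_\xi(x):=\zeta\Bigl(\frac{|x|}{R_\epsilon}\Bigr)Y\bigl(\max\{|x|,K_0\lambda_0\}e_1\bigr)-\epsilon\xi(x),\quad\xi\in\cB .
$$
The set $\cB$ is compact and convex, and its elements are supported in a fixed annulus.
For small $\epsilon$, the function $\varphi_\xi$ is therefore nonnegative, Lipschitz continuous, radially nonincreasing, and compactly supported,
and $\varphi_\xi\le3U/2$.

We write $U-\varphi_\xi=\epsilon(\Psi(\cdot,-1)+g+\xi)$, where $g$ is independent of $\xi$.
Then $g=0$ for $K_0\lambda_0\le|x|\le R_\epsilon$.
We have $|g|\le Ch$ for $|x|\le K_0\lambda_0$, and $|g|\le C(|x|^b+\epsilon^{-1}|x|^{-a})$ for $|x|\ge R_\epsilon$.
By \eqref{Reps} and $\gamma_1>\gamma$,
\begin{equation}\label{gsmall}
|g|\le o(1)\omega_1,\qquad|U-\varphi_\xi|\le C\epsilon(h+|x|^\nu).
\end{equation}

Next we claim that, if $K_0$ is large and $\eta$ and $\epsilon$ are small, then
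\begin{equation}\label{init}
\varphi_\xi(x)<Q_\lambda(x)\quad\mbox{for}\quad|x|\le\sigma_2,\quad0<\lambda\le\lambda_0 .
\end{equation}
For $K_0\lambda_0\le|x|\le\sigma_2$ we have $\varphi_\xi\le U-\frac34\epsilon h$ by \eqref{Psib}, so \eqref{init} follows from \eqref{Ql}.
For $|x|\le K_0\lambda_0$ the function $\varphi_\xi$ is constant.
There is $K_1$, independent of $K_0$ and $\epsilon$, such that $U-\frac12\epsilon h$ is radially decreasing for $|x|\ge K_1\lambda_0$.
This gives \eqref{init} for $K_1\lambda_0\le|x|\le K_0\lambda_0$.
For $|x|\le K_1\lambda_0$ we have $Q_\lambda\ge c(1+K_1)^{-a}\lambda_0^{-a}>U(K_0\lambda_0e_1)\ge\varphi_\xi$ if $K_0$ is large.
This proves the claim, and we fix $K_0$.

\subsection{A priori estimates}
Let $u=u_\xi$ be the minimal solution with $u(-1)=\varphi_\xi$, and let $T_\xi>-1$ be its blow-up time.
For $-1\le t<\min\{T_\xi,0\}$ we set
$$
v:=U-u,\qquad z_\xi:=\frac v\epsilon-\Psi,\qquad
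B_\xi(t):=\sup_{-1\le s\le t}\,\sup_{x\ne0}\frac{|z_\xi(x,s)|}{\omega(x,s)} .
$$
By \eqref{Sid} we have $v(t)=S(t+1)v(-1)+\cG[Vv-N(u)]$. Hence Lemma~\ref{Lcomp} and \eqref{PsiP} give
\begin{equation}\label{zeq}
z_\xi(t)=P(t+1)(g+\xi)-\frac1\epsilon\int_{-1}^tP(t-s)N(u(s))\,ds,
\qquad v(t)\le P(t-t')v(t')\quad\mbox{for}\quad t'<t.
\end{equation}
Before the blow-up time, $u$ is continuous in $(\xi,t)$ with values in $L^\infty$,
and $u\le C_\epsilon(1+|x|)^{-n-\theta}$ locally uniformly in $(\xi,t)$.
The quotients $U/\omega$ and $\Psi/\omega$ tend to zero as $|x|\to0$ and as $|x|\to\infty$.
Therefore $B_\xi(t)$ and $\sup_x(u/U)$ are continuous in $(\xi,t)$.
By \eqref{gsmall}, $B_\xi(-1)<\eta$ for small $\epsilon$.

\begin{lemma}\label{Lap}
There exists $\eta>0$ such that the following holds for all small $\epsilon$.
If $\xi\in\cB$, $t_1<\min\{T_\xi,0\}$, and $B_\xi(t_1)\le2\eta$, then for $-1\le t\le t_1$
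\begin{align}
&u\le3U,\qquad\|u(t)\|_{L^\infty}\asymp\lambda(t)^{-a},\label{ap1}\\
&|v|\le C\epsilon(\omega_0+|x|^\nu),\label{ap2}\\
&N(u)\le o(1)\,\epsilon\,(1+|x|^{-\theta})\omega .\label{ap3}
\end{align}
\end{lemma}
{\bf Proof.}
We write $r=r(t)$. Since $2\eta\le1$, it follows from \eqref{Psib} that
\begin{equation}\label{outer}
|v|\le C\epsilon(|x|^b+|x|^\nu)\quad\mbox{for}\quad|x|\ge\sigma_2r,
\end{equation}
where $C$ does not depend on $\eta$.
Let $\sigma_1\in(0,\sigma_2/2)$ be a constant to be chosen in Step~1.
For $|x|\le r$ we have $\omega\le2|t|^\ell h\,(r/|x|)^{\gamma_1-\gamma}$.
So we can choose $\eta$, depending on $\sigma_1$, such that \eqref{init} holds and
\begin{equation}\label{annulus}
v\ge\frac34\epsilon|t|^\ell h\quad\mbox{for}\quad\sigma_1r\le|x|\le\sigma_2r .
\end{equation}
\underline{Step 1.}
We prove that
\begin{equation}\label{inner}
u(x,t)\le Q_{\lambda(t)}(x)\quad\mbox{for}\quad|x|\le\sigma_2r(t),\quad-1\le t\le t_1 .
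\end{equation}
Fix $t_2\in(-1,t_1]$, and set $\lambda:=\lambda(t_2)$ and $d:=Q_\lambda-u$.
For $t\le t_2$ we have $d\ge v-\frac12\epsilon|t|^\ell h$ by \eqref{Ql}. Thus \eqref{outer} and \eqref{annulus} give
$$
d\ge\frac14\epsilon|t|^\ell h\quad\mbox{for}\quad\sigma_1r\le|x|\le\sigma_2r,\qquad
d\ge-C\epsilon(|x|^b+|x|^\nu)\quad\mbox{for}\quad|x|\ge\sigma_2r .
$$
By \eqref{init}, $d>0$ in $\{|x|\le\sigma_2\}$ at $t=-1$.
Suppose that $d$ vanishes in $\{|x|\le\sigma_2r(t)\}$ for the first time at $(x_0,t_0)$, with $t_0\le t_2$.
Then $|x_0|<\sigma_1r(t_0)$ and $\partial_tu(x_0,t_0)\ge0$.
Let $r=r(t_0)$. We use the lower bounds on $d$ in $\{\sigma_1r\le|y|\le2\sigma_1r\}$ and in $\{|y|\ge\sigma_2r\}$, and $d\ge0$ elsewhere.
Since $|t_0|^\ell=r^{\gamma+b}$, $b<\nu<\theta$, and $r\le1$, we obtain
$$
\int_{\R^n}\frac{d(y,t_0)}{|x_0-y|^{n+\theta}}\,dy\ge\epsilon r^{b-\theta}\bigl(c\sigma_1^{-\gamma-\theta}-C\bigr),
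$$
where $c$ and $C$ are independent of $\sigma_1$ and $\eta$.
We fix $\sigma_1$ so that the right-hand side is positive.
Then $Au>AQ_\lambda\ge Q_\lambda^p=u^p$ at $(x_0,t_0)$, that is, $\partial_tu(x_0,t_0)<0$.
This contradiction proves \eqref{inner}.
\newline
\underline{Step 2.}
We prove that $u\le3U$. As long as this inequality holds, \eqref{Riesz} gives
$$
u(t)\le S(t+1)\varphi_\xi+3^p\int_0^1S(\tau)U^p\,d\tau\le\frac32U+C|x|^{-a-\theta}\le2U\quad\mbox{for}\quad|x|\ge R_0,
$$
where $R_0=R_0(n,\theta,p)$.
For $\sigma_2r\le|x|\le R_0$ and small $\epsilon$ we have $u\le2U$ by \eqref{outer}, since $b>-a$.
For $|x|\le\sigma_2r$ we have $u\le U$ by \eqref{inner}.
By continuity, $u\le3U$ up to the time $t_1$.
Together with \eqref{inner} and $\lambda(t)\le r(t)$, this shows that $\|u(t)\|_{L^\infty}\le C\lambda(t)^{-a}$.
\newline
\underline{Step 3.}
We prove \eqref{ap2}.
The lower bound on $v$ follows from \eqref{outer} and \eqref{inner}.
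For the upper bound we use the inequality in \eqref{zeq}.
If $t\le-1/2$, we take $t'=-1$ and apply \eqref{gsmall} and \eqref{Ppower}.
If $t>-1/2$, we take $t'=2t$. Since $v(2t)\le C\epsilon(\omega_0+\omega)(\cdot,2t)$, estimate \eqref{Ppower} gives
$$
v(t)\le C\epsilon\,h\,\bigl[(|x|+r)^{\gamma+b}+(|x|+r)^{\gamma+\nu}\bigr]\le C\epsilon(\omega_0+|x|^\nu).
$$
Thus \eqref{ap2} holds.
At $|x|=K_2\lambda(t)$ it yields $|v|\le(CK_2^{a-\gamma}+o(1))U\le U/2$, if $K_2$ is large and $\epsilon$ is small.
Hence $\|u(t)\|_{L^\infty}\ge c\lambda(t)^{-a}$, and \eqref{ap1} is proved.
\newline
\underline{Step 4.}
Let $R\ge1$. For $|x|\ge R$, by \eqref{Nbound} with $\alpha=0$ and \eqref{ap2},
$$
N(u)\le CR^{-\theta}\epsilon\,\omega .
$$
For $|x|\le R$ we have $|v|\le C_R\epsilon\omega_0$. By \eqref{Nbound} with $\alpha=\kappa$ and \eqref{exps},
$$
N(u)\le C_R\epsilon^{1+\kappa}|x|^{-\theta}\bigl(r^{\gamma_1+\nu_1}|x|^{-\gamma_1}+|x|^{\nu_1}\bigr)
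\le C_R\epsilon^{1+\kappa}|x|^{-\theta}\omega .
$$
Taking $R$ large and then $\epsilon$ small, we obtain \eqref{ap3}.
$\Box$

\subsection{Completion of the proof}
{\bf Proof of Theorem~\ref{T3}.}
\underline{Step 1.} We select $\xi$.
Let $\chi:[0,\infty)\to[0,1]$ be continuous, with $\chi=1$ on $[0,\eta]$ and $\chi=0$ on $[2\eta,\infty)$.
For $\xi\in\cB$ and $-1<t<0$ define
$$
f_\xi(t):=-\epsilon^{-1}\chi(B_\xi(t))N(u_\xi(t))\quad\mbox{if}\quad t<T_\xi,\qquad f_\xi(t):=0\quad\mbox{if}\quad t\ge T_\xi .
$$
By \eqref{gsmall} and \eqref{ap3}, the pair $(g,f_\xi)$ satisfies \eqref{data} with $\delta=o(1)$, uniformly in $\xi$.

For fixed $x\ne0$ and $t<0$, the value $f_\xi(x,t)$ is continuous in $\xi$.
If $t<T_\xi$, this follows from continuous dependence.
If $t\ge T_\xi$, then $B_\xi(t')>2\eta$ for some $t'<T_\xi$ by \eqref{ap1}.
This inequality persists for $\xi'$ near $\xi$, and so $f_{\xi'}(t)=0$.

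By Proposition~\ref{Plin}, the map $\xi\mapsto\Xi(g,f_\xi)$ is continuous, and it sends $\cB$ into itself for small $\epsilon$.
Brouwer's theorem provides a fixed point $\xi$.
As long as $B_\xi(t)\le\eta$, we have $f_\xi=-\epsilon^{-1}N(u_\xi)$.
Then $z_\xi$ coincides with the function $z$ of Proposition~\ref{Plin} by \eqref{zeq}, and hence $B_\xi(t)=o(1)$.
Since $B_\xi$ is continuous and $B_\xi(-1)<\eta$, we conclude that
\begin{equation}\label{final}
|U-u-\epsilon\Psi|\le o(1)\,\epsilon\,\omega\quad\mbox{for}\quad-1\le t<\min\{T_\xi,0\},
\end{equation}
where $u=u_\xi$. By \eqref{ap1} we have $T_\xi=0$ and $\|u(t)\|_{L^\infty}\asymp(\epsilon|t|^\ell)^{-a/(\gamma-a)}$.
The exponent $a\ell/(\gamma-a)$ exceeds $a/\theta=1/(p-1)$ by \eqref{ell}. This proves (a), with $T=1$.

Since $u\le3U$, it follows from \eqref{equi} that $u(x,t)\to u(x,0)$ as $t\uparrow0$ for $x\ne0$. Thus \eqref{final} gives
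\begin{equation}\label{profile}
\bigl|v(x,0)-\epsilon c_\ell|x|^b\bigr|\le o(1)\,\epsilon|x|^\nu,\qquad x\ne0 .
\end{equation}
As $\nu>b$ and $(-1)^\ell c_\ell>0$, assertion~(b) follows.
\newline
\underline{Step 2.}
Let $\ell$ be odd. Suppose that the minimal solution $u$ is finite almost everywhere up to some positive time.
By convexity, $v=U-u\le U$ satisfies $v(t)\le S(t)v(0)+\cG[Vv]$ for $t>0$, where $\cG$ now starts at time $0$.
By Lemma~\ref{Lcomp}, \eqref{profile}, \eqref{PsiP}, and \eqref{Ppower},
$$
v(t)\le P(t)v(0)\le\epsilon\Psi(t)+C\epsilon h\,(|x|+t^{\frac1\theta})^{\gamma+\nu}.
$$
Since $\gamma+\nu>\theta\ell$, it follows from \eqref{Psib} that $v\le-\frac12\epsilon t^\ell h$ for small $t>0$ and $|x|\le\sigma_2t^{1/\theta}$.
Then $u(x,t)\ge\frac12\epsilon t^\ell|x|^{-\gamma}$ near the origin.
This contradicts \eqref{Kaplan}, because $\gamma>a$.
\newline
\underline{Step 3.}
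Let $\ell$ be even, so that $c_\ell>0$. We claim that $u(\cdot,0)\le U$ if $\epsilon$ is small.
Set $m(x):=\min\{\epsilon|x|^b,|x|^{-a}\}$.
By the definition of $\varphi_\xi$, there exists $R_1\ge1$, independent of $\epsilon$, such that
$$
v(-1)\ge\min\{U,\epsilon\Psi(\cdot,-1)\}\ge c\,m\quad\mbox{for}\quad|x|\ge R_1,\qquad
v(-1)\ge-C\epsilon\quad\mbox{for}\quad|x|\le R_1 .
$$
Hence $S(1)v(-1)\ge c\,m-C\epsilon|x|^{-n-\theta}\ge(c-C|x|^{a-n-\theta})m$ for $|x|\ge2R_1$.
Next, \eqref{ap1} and \eqref{ap2} give
$$
|U^p-u^p|\le CV|v|\le C\min\bigl\{\epsilon(|x|^{-\gamma-\theta}+|x|^{\nu-\theta}),\,|x|^{-a-\theta}\bigr\}.
$$
By \eqref{Spower}, for $|x|\ge1$,
$$
\left|\int_{-1}^0S(-s)\bigl[U^p-u(s)^p\bigr]\,ds\right|\le C\min\{\epsilon|x|^{\nu-\theta},|x|^{-a-\theta}\}\le C|x|^{\nu-b-\theta}m .
$$
The function $v(0)$ is the sum of $S(1)v(-1)$ and the last integral, and $\nu<b+\theta$ by \eqref{exps}.
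So there exists $R_2$, independent of $\epsilon$, such that $v(x,0)>0$ for $|x|\ge R_2$.
For $|x|\le R_2$ the same inequality follows from \eqref{profile} if $\epsilon$ is small. This proves the claim.

Since $U$ is a stationary solution, we have $u(t)\le U$ for all $t\ge0$.
Thus $u$ is a global solution which blows up in finite time.
The function $\varphi_\xi$ satisfies the assumptions of Theorem~\ref{T1}, and that theorem shows that $\mu^*=1$.
This proves (c), and the proof of Theorem~\ref{T3} is complete.
$\Box$

\end{document}
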